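\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\HH{{\mathcal H}}
\def\C{{\mathcal C}}
\def\E{{\mathsf E}}
\def\F{{\mathsf F}}
\def\N{{\mathsf N}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[MGT equation with nonconvex kernels: a short proof]
{On the stability of the\\ Moore-Gibson-Thompson equation\\
with nonconvex kernels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the subcritical MGT equation with memory
$$\partial_{ttt}u+\alpha\partial_{tt}u+\beta A\partial_t u+\gamma Au
-\int_0^t g(s)Au(t-s)ds=0,$$
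Conti, Liverani and Pata obtained well-posedness and a uniform energy bound
for a class of nonconvex kernels $g$, along with exponential stability when
$g$ lies below a decaying exponential. We give a short proof of these results
under the same hypotheses. The bound comes from a single identity for a scalar
equation, read at a time when the modulus of the solution is maximal.
The decay is the same bound, applied to the solution multiplied by $\e^{\eps t}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preamble: The MGT Equation}

\noindent
Let $A$ be a strictly positive selfadjoint operator, the model case being
$-\Delta$ with Dirichlet conditions on a bounded domain, and let
$\alpha,\beta,\gamma>0$. The Moore-Gibson-Thompson (MGT) equation
$$\partial_{ttt}u+\alpha\partial_{tt}u+\beta A\partial_t u+\gamma Au=0$$
describes sound waves in thermally relaxing fluids, as well as the vibrations of
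certain viscoelastic solids. Its longtime behavior is decided by the sign of
$$\varkappa=\beta-\frac\gamma\alpha,$$
and exponential stability occurs precisely in the \emph{subcritical} regime
$\varkappa>0$ (see \cite{DP,KLM,MDT}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent
This note deals with the equation with memory of type I,
\begin{equation}
\label{volterra}
\partial_{ttt}u(t)+\alpha\partial_{tt}u(t)+\beta A\partial_t u(t)+\gamma Au(t)
-\int_0^t g(s)Au(t-s)ds=0,
\end{equation}
in the subcritical regime. Lasiecka and Wang \cite{LW1} proved exponential stability
for convex kernels obeying $g'+cg\leq0$ with $c>0$. In \cite{LW2} they traded
convexity for the smallness condition $g(0)<\alpha^2\varkappa$.
Conti, Liverani and Pata \cite{CLP} then allowed nonconvex kernels with no such
restriction on $g(0)$. Following an idea of \cite{CGP}, they also replaced the
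inequality $g'+cg\leq0$ by a pointwise exponential bound on $g$.

The proof in \cite{CLP} is the only one we know in that generality. It
identifies the generator of the translation semigroup on a weighted history space,
introduces a family of regularized problems, solves them by a Galerkin scheme,
combines an energy functional with two auxiliary ones, and finally removes the
regularization.

We recover the two main theorems of \cite{CLP} from one multiplier identity, with no
history space, regularization or auxiliary functional. After the spectral theorem has turned
$A$ into a number, three observations suffice.
\begin{itemize}
\item[$\bullet$] The hypothesis that replaces convexity in \cite{CLP} makes
another kernel convex, namely $K(s)=g(s)+\alpha\int_s^\infty g(r)dr$. Hence the quadratic
memory term in the identity has a sign, once integrated in time.
\smallskip
\item[$\bullet$] The functional in the identity need not be positive. However, its only
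indefinite term is nonnegative whenever the modulus of the scalar solution is
at its running maximum. This gives boundedness.
\smallskip
\item[$\bullet$] Multiplying the solution by $\e^{\eps t}$ preserves the form of the scalar
equation and, for small $\eps$, the conditions needed for boundedness. This gives the decay.
\end{itemize}

The tools themselves are classical. The multiplier $\partial_{tt}u+\alpha\partial_tu$
is the one of \cite{CLP}, and close variants appear in \cite{KLM,LW2}.
The positivity of convex kernels is P\'olya's criterion \cite{POL}. For its role in
Volterra equations see \cite{NS}, and especially Cannarsa and Sforza \cite{CS},
who prove exponential stability for second order equations whose kernels decay exponentially
and have strongly positive definite primitives. Spectral reduction and exponential
weights are standard in that theory (see \cite{PRU}), while arguing at a running maximum is
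Razumikhin's idea for delay equations (see \cite[Ch.~5]{HVL}). Our contribution is the way
they are combined for~\eqref{volterra}.

\subsection*{Plan of the paper}
Sections~\ref{SFS} and~\ref{SMR} contain the hypotheses and the statements.
The scalar problem is set up in Section~\ref{SSP}. Its solutions are shown to be bounded in
Section~\ref{SUB}, and to decay in Section~\ref{SED}.
Section~\ref{SPR} transfers these estimates to \eqref{volterra}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional Setting and Notation}
\label{SFS}

\subsection*{Geometric spaces}
The selfadjoint operator $A$ acts on a real Hilbert space $(H,\la\cdot,\cdot\ra,\|\cdot\|)$, and
$A\geq\lambda_0$ for some $\lambda_0>0$. No compactness is assumed.
We write $H^1$ for the domain of $A^{1/2}$, with inner product
$\la u,v\ra_1=\la A^{1/2}u,A^{1/2}v\ra$ and norm $\|\cdot\|_1$, and $H^{-1}$ for its dual.
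The phase space is
$$\HH=H^1\times H^1\times H.$$
We use the spectral theorem in multiplication form: up to a unitary map,
$H=L^2(X,\mu)$ for some measure space $(X,\mu)$, and $A$ is the multiplication by a measurable
function $\lambda:X\to[\lambda_0,\infty)$.\footnote{Apply \cite{HAL} to the bounded operator
$A^{-1}$. The proof, by decomposition into cyclic subspaces, is the same for real and complex spaces.}
Thus $H^{\pm1}=L^2(X,\lambda^{\pm1}d\mu)$.

\subsection*{Properties of the memory kernel}
The hypotheses on $g$, defined on $\R^+=(0,\infty)$, are those of \cite{CLP}.
\begin{enumerate}
\smallskip
\item[{\bf (g1)}] Both $g$ and $g'$ are locally absolutely continuous and belong to $L^1(\R^+)$,
and the mass $\kappa=\int_0^\infty g(s)ds$ is less than $\gamma$.
\smallskip
\item[{\bf (g2)}] $g\geq0$ and $g'\leq0$.
\smallskip
\item[{\bf (g3)}] $g''\geq(\alpha-\delta)g'$ almost everywhere, for some $\delta>0$.
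\smallskip
\end{enumerate}
Like every function in $W^{1,1}(\R^+)$, the kernel $g$ extends continuously to $s=0$ and vanishes at infinity.
We put
\begin{equation}
\label{GK}
G(s)=\int_s^\infty g(r)dr,\qquad \kappa=G(0),\qquad K=g+\alpha G,
\end{equation}
and we write $(h*f)(t)=\int_0^t h(s)f(t-s)ds$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the Main Results}
\label{SMR}

\noindent
Unless otherwise stated, we assume (g1)-(g3) and $\varkappa>0$, that is, $\alpha\beta>\gamma$.

\begin{definition}
A weak solution of \eqref{volterra} on $[0,T]$ with data $(u_0,v_0,w_0)\in\HH$ is a function $u$ such that
$(u,\partial_tu,\partial_{tt}u)$ belongs to $\C([0,T],\HH)$, equals $(u_0,v_0,w_0)$ at $t=0$, and
\begin{equation}
\label{weak}
\la\partial_{ttt}u,\zeta\ra+\alpha\la\partial_{tt}u,\zeta\ra
+\la\beta\partial_tu+\gamma u-g*u,\zeta\ra_1=0
\end{equation}
a.e.\ in $(0,T)$, for each $\zeta\in H^1$. The first term is the distributional derivative of
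$\la\partial_{tt}u,\zeta\ra$. The energy of $u$ is
$$\E(t)=\|u(t)\|_1^2+\|\partial_tu(t)\|_1^2+\|\partial_{tt}u(t)\|^2
+\int_0^t-g'(s)\|u(t)-u(t-s)\|_1^2ds.$$
\end{definition}

These are the two theorems of Conti, Liverani and Pata \cite{CLP}.

\begin{theorem}
\label{EU}
Each $(u_0,v_0,w_0)\in\HH$ gives rise to exactly one weak solution on every interval $[0,T]$, and
$$\E(t)\leq M\E(0),\quad\forall t\geq0,$$
where $M\geq1$ does not depend on the data.
\end{theorem}

\begin{theorem}
\label{EXP}
If in addition
\begin{equation}
\label{gexp}
g(s)\leq M_g\e^{-\omega_gs}
\end{equation}
for some $M_g,\omega_g>0$, then
$$\E(t)\leq M\E(0)\e^{-\omega t},\quad\forall t\geq0,$$
where $M\geq1$ and $\omega>0$ do not depend on the data.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Scalar Problem}
\label{SSP}

\noindent
Replacing $A$ by a number $\lambda\geq\lambda_0$ leads to
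\begin{equation}
\label{scalar}
y'''+\alpha y''+\lambda(\beta y'+\gamma y-g*y)=0.
\end{equation}
In terms of the column vector $Y=(y,y',y'')$, this is the integral equation
\begin{equation}
\label{integral}
Y=Y(0)+B_\lambda*Y,\qquad
B_\lambda(s)=\begin{pmatrix}0&1&0\\0&0&1\\
-\lambda[\gamma-\kappa+G(s)]&-\lambda\beta&-\alpha\end{pmatrix}.
\end{equation}
The Picard iterates converge locally uniformly in $(t,\lambda,Y(0))$. So each $Y(0)$ determines a unique
solution $y\in\C^3([0,\infty))$, and $Y(t)$ is continuous in $(t,\lambda,Y(0))$.
We want to estimate
$$\N_y=y^2+(y')^2+\frac1\lambda(y'')^2$$
uniformly in $\lambda$. The following properties are all that we shall need. Note that they
do not include the monotonicity of $g$.

\begin{definition}
Let $L\geq1$. A quadruple $(\alpha,\beta,\gamma,g)$ with $0\leq g\in W^{1,1}(\R^+)$ is
\emph{$L$-admissible} if, with $\kappa$ and $K$ as in \eqref{GK},
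\begin{itemize}
\item[(a)] the numbers $\alpha,\beta,\gamma,\gamma-\kappa$ lie in $[1/L,L]$, and $\|g'\|_{L^1}\leq L$;
\smallskip
\item[(b)] for every $t>0$ and every $f\in\C([0,t])$,
$$\int_0^t\big[(\alpha\beta-\gamma)f+K*f\big]f\,ds\geq0.$$
\end{itemize}
\end{definition}

Our quadruple satisfies (a) for $L$ large. It satisfies (b) by P\'olya's classical argument,
which we recall.

\begin{lemma}
\label{positive}
If {\rm (g1)-(g3)} hold, then $\int_0^t(K*f)f\,ds\geq0$ for every $f\in\C([0,t])$.
\end{lemma}

\begin{proof}
We have $K''=g''-\alpha g'\geq-\delta g'\geq0$. Being monotone and summable, $K'$ vanishes at
infinity, and so does $K$. Hence
$$K(s)=\int_0^\infty(r-s)^+K''(r)dr.$$
Now $(r-|s-\sigma|)^+$ is the measure of the set of $\xi\in\R$ for which $[\xi,\xi+r]$ contains
both $s$ and $\sigma$. Extending $f$ by zero, the Fubini theorem gives
\begin{align*}
2\int_0^t(K*f)f\,ds&=\int_0^t\!\int_0^tK(|s-\sigma|)f(s)f(\sigma)\,ds\,d\sigma\\
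&=\int_0^\infty K''(r)\int_\R\bigg(\int_\xi^{\xi+r}f(s)ds\bigg)^2d\xi\,dr\geq0.\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Scalar Problem: The Uniform Bound}
\label{SUB}

\noindent
In this section admissibility is the only assumption.

\begin{proposition}
\label{bound}
Let $(\alpha,\beta,\gamma,g)$ be $L$-admissible, and let $\lambda\geq\lambda_0$.
Then every solution of \eqref{scalar} satisfies
$$\N_y(t)\leq C\N_y(0),\quad\forall t\geq0,$$
where $C$ depends only on $L$ and $\lambda_0$.
\end{proposition}

\begin{proof}
Below, $C$ stands for various constants of this kind. Fix $T>0$ and set
$$p=y''+\alpha y',\qquad\varphi=\gamma y-g*y,\qquad m=\max_{[0,T]}|y|.$$

\smallskip
\noindent
{\bf I. The identity.}
Integrating by parts in $g*y$, and differentiating $g*y$, we find respectively
$$\varphi=(\gamma-\kappa)y+y(0)G+G*y',\qquad
\varphi'=\gamma y'-y(0)g-g*y'.$$
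Therefore
\begin{equation}
\label{key}
\alpha\varphi-\varphi'=\alpha(\gamma-\kappa)y-\gamma y'+y(0)K+K*y'.
\end{equation}
Equation \eqref{scalar} reads $p'/\lambda+\beta y'+\varphi=0$. Multiplying by $2p$,
$$\frac{d}{dt}\Big[\frac{p^2}\lambda+\beta(y')^2+2\varphi y'\Big]
+2\big[\alpha\beta y'+\alpha\varphi-\varphi'\big]y'=0.$$
In view of \eqref{key}, the function
$$\F=\frac{p^2}\lambda+\beta(y')^2+2\varphi y'+\alpha(\gamma-\kappa)y^2$$
thus satisfies
$$\F(t)+2\int_0^t\big[(\alpha\beta-\gamma)y'+K*y'\big]y'\,ds=\F(0)-2y(0)\int_0^tKy'\,ds.$$
The integral on the left is nonnegative by (b). On the right, $\F(0)\leq C\N_y(0)$. Since
$\sup|K|\leq\|K'\|_{L^1}\leq L+L^2$, for $t\leq T$ we also have
$$\bigg|\int_0^tKy'\,ds\bigg|=\bigg|K(t)y(t)-K(0)y(0)-\int_0^tK'y\,ds\bigg|\leq Cm.$$
Consequently,
\begin{equation}
\label{Fbound}
\F(t)\leq C\N_y(0)+Cm\sqrt{\N_y(0)},\quad\forall t\in[0,T].
\end{equation}

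\smallskip
\noindent
{\bf II. The maximum point.}
We show that $m^2\leq C\N_y(0)$. This is clear if $m=|y(0)|$. Otherwise
$|y(\tau)|=m>0$ for some $\tau\in(0,T]$, and changing $y$ into $-y$ we may suppose $y(\tau)=m$.
As $y\leq y(\tau)$ on $[0,\tau]$,
$$y'(\tau)\geq0\qquad\text{and}\qquad\varphi(\tau)\geq(\gamma-\kappa)m>0.$$
All four terms of $\F(\tau)$ are then nonnegative, and \eqref{Fbound} yields
$$\alpha(\gamma-\kappa)m^2\leq\F(\tau)\leq C\N_y(0)+Cm\sqrt{\N_y(0)}.$$
The claim follows from the Young inequality.

\smallskip
\noindent
{\bf III. The derivatives.}
On $[0,T]$ we have $|\varphi|\leq2\gamma m$. By \eqref{Fbound} and Step II,
$$\frac{p^2}\lambda+\frac\beta2(y')^2\leq\F+\frac2\beta\varphi^2\leq C\N_y(0).$$
Since $y''=p-\alpha y'$ and $\lambda\geq\lambda_0$, this bounds the remaining terms of $\N_y$.
No constant depends on $T$, so the proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
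\section{The Scalar Problem: Exponential Decay}
\label{SED}

\noindent
We return to (g1)-(g3) and $\alpha\beta>\gamma$, and we assume \eqref{gexp}.
An integration by parts shows that
\begin{equation}
\label{moment}
\int_0^\infty-g'(s)\e^{\omega_gs/2}ds
=g(0)+\frac{\omega_g}2\int_0^\infty g(s)\e^{\omega_gs/2}ds<\infty.
\end{equation}

\begin{proposition}
\label{decay}
There are $C\geq1$ and $\omega\in(0,\omega_g/2]$, independent of $\lambda\geq\lambda_0$, such that
every solution of \eqref{scalar} satisfies
$$\N_y(t)\leq C\N_y(0)\e^{-\omega t},\quad\forall t\geq0.$$
\end{proposition}

\begin{proof}
Let $0<\eps\leq\omega_g/4$. Substituting $y=\e^{-\eps t}z$ in \eqref{scalar}, we obtain
$$z'''+\alpha_\eps z''+\lambda(\beta_\eps z'+\gamma_\eps z-g_\eps*z)=0,$$
where $g_\eps(s)=\e^{\eps s}g(s)$ and
$$\alpha_\eps=\alpha-3\eps,\qquad
\beta_\eps=\beta-\frac{\eps(2\alpha-3\eps)}\lambda,\qquad
\gamma_\eps=\gamma-\beta\eps+\frac{\eps^2(\alpha-\eps)}\lambda.$$
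Define $G_\eps,\kappa_\eps,K_\eps$ from $g_\eps$ and $\alpha_\eps$ as in \eqref{GK}.
When $\eps\to0$, the three coefficients tend to $\alpha,\beta,\gamma$, uniformly in
$\lambda\geq\lambda_0$. Both $g_\eps$ and $G_\eps$ lie below a fixed multiple of $\e^{-\omega_gs/2}$,
so by dominated convergence
$$\kappa_\eps\to\kappa\qquad\text{and}\qquad\|K_\eps-K\|_{L^1}\to0.$$
Also, $\|g_\eps'\|_{L^1}$ stays bounded by \eqref{moment}. Hence (a) holds for small $\eps$. So does (b),
because Lemma~\ref{positive} and the Young inequality for convolutions give
$$\int_0^t\big[(\alpha_\eps\beta_\eps-\gamma_\eps)f+K_\eps*f\big]f\,ds
\geq\big(\alpha_\eps\beta_\eps-\gamma_\eps-\|K_\eps-K\|_{L^1}\big)\int_0^tf^2ds,$$
and the factor on the right tends to $\alpha\beta-\gamma>0$, uniformly in $\lambda$.

We can therefore fix $\eps$ and $L$ so that $(\alpha_\eps,\beta_\eps,\gamma_\eps,g_\eps)$ is
$L$-admissible for all $\lambda\geq\lambda_0$. By Proposition~\ref{bound}, $\N_z(t)\leq C\N_z(0)$.
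On the other hand, the Leibniz rule and $\lambda\geq\lambda_0$ give
$$\N_y(t)\leq C\e^{-2\eps t}\N_z(t)\qquad\text{and}\qquad\N_z(0)\leq C\N_y(0).$$
The result follows with $\omega=2\eps$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Main Results}
\label{SPR}

\noindent
We prove the two theorems together. For Theorem~\ref{EU} let $\omega=0$, and for Theorem~\ref{EXP}
let $\omega$ be given by Proposition~\ref{decay}.

\smallskip
\noindent
{\bf I. Existence.}
Given $(u_0,v_0,w_0)\in\HH$, the function $\psi=\lambda u_0^2+\lambda v_0^2+w_0^2$ is summable on $X$,
with integral $\E(0)$. For $x\in X$, let $u(\cdot,x)$ solve \eqref{scalar} with $\lambda=\lambda(x)$ and
data $(u_0(x),v_0(x),w_0(x))$. By continuous dependence, $u$ and its time derivatives are
measurable in $x$. Proposition~\ref{bound} (if $\omega=0$) or Proposition~\ref{decay} gives, pointwise,
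\begin{equation}
\label{pointwise}
\lambda u^2+\lambda(\partial_tu)^2+(\partial_{tt}u)^2\leq C\psi\e^{-\omega t}.
\end{equation}
Then \eqref{scalar} shows that $\lambda^{-1}(\partial_{ttt}u)^2\leq C\psi$ as well.
By the mean value theorem and dominated convergence,
$$u\in\C^1([0,\infty),H^1)\cap\C^2([0,\infty),H)\cap\C^3([0,\infty),H^{-1}),$$
the derivatives being the pointwise ones. Multiplying \eqref{scalar} by $\zeta(x)$ and
integrating over $X$, we get \eqref{weak}.

\smallskip
\noindent
{\bf II. Uniqueness.}
Let $u$ be a weak solution on $[0,T]$ with zero data, and let $P_n$ be the multiplication by the
characteristic function of $\{\lambda\leq n\}$. Take test functions in $P_nH$ and integrate \eqref{weak}
in time. We find that $U=(P_nu,P_n\partial_tu,P_n\partial_{tt}u)$ solves \eqref{integral} in $H\times H\times H$,
with $U(0)=0$ and with the bounded operator $AP_n$ in place of $\lambda$. Thus
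$\|U(t)\|\leq C_n\int_0^t\|U(s)\|ds$, and $U=0$ by the Gronwall lemma.
Since $n$ is arbitrary, $u=0$.

\smallskip
\noindent
{\bf III. The energy.}
Integrating \eqref{pointwise} over $X$,
$$\|u(t)\|_1^2+\|\partial_tu(t)\|_1^2+\|\partial_{tt}u(t)\|^2\leq C\E(0)\e^{-\omega t}.$$
Using this estimate at the times $t$ and $t-s$, we deduce that
$$\int_0^t-g'(s)\|u(t)-u(t-s)\|_1^2ds\leq4C\E(0)\e^{-\omega t}\int_0^\infty-g'(s)\e^{\omega s}ds.$$
The last integral equals $g(0)$ if $\omega=0$, and is finite by \eqref{moment} otherwise.
Adding the two inequalities proves Theorems~\ref{EU} and~\ref{EXP}.
\qed

\begin{remark}
The argument allows $\delta=0$ in (g3). For Theorem~\ref{EU} it also allows
the critical value $\varkappa=0$, since (b) still holds.
\end{remark}

\begin{remark}
It is noted in \cite{CLP} that existence and uniqueness persist for every $\varkappa\in\R$.
This too follows from the substitution of Section~\ref{SED}, and it requires neither (g3) nor \eqref{gexp}.
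Indeed, as $\eps\to-\infty$,
$$\alpha_\eps\beta_\eps-\gamma_\eps
=\alpha\beta-\gamma-2\beta\eps-\frac{2\eps(\alpha-2\eps)^2}\lambda\to\infty$$
uniformly in $\lambda$, whereas
$\|K_\eps\|_{L^1}\leq g(0)\big(|\eps|^{-1}+\alpha_\eps\eps^{-2}\big)\to0$.
So for a suitable $\eps<0$ the new quadruple is $L$-admissible, with $L$ independent of $\lambda\geq\lambda_0$.
Then \eqref{pointwise} holds with $\omega=2\eps$, and Steps I and II apply on every interval $[0,T]$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
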